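\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hgt}{\operatorname{ht}}
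\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cb}{_{\text{\rm cb}}}

\begin{document}
\begin{center}
{\boldmath\Large\bf The approximation property of Haagerup and Kraus\vspace{1ex}\\ is $\Pi^1_1$-complete for finitely presented groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Weak amenability and exactness of a countable group can be expressed by quantifying over finite data. For the approximation property (AP) of Haagerup and Kraus, which lies between the two, we prove that no such description exists. The groups with AP form a complete coanalytic subset of the space of marked groups, and the finite presentations of groups with AP form a $\Pi^1_1$-complete set. We also show that there is no countable bound on the number of iterated bounded limits that are needed to verify AP, and that Higman's embedding theorem holds within the class of groups with AP.
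\end{abstract}

\section{Introduction}

A countable group $G$ has the \emph{approximation property} (AP) of \cite{HK94} if the constant function $1$ lies in the weak$^*$ closure of the finitely supported functions, inside the space $M_0A(G)$ of Herz-Schur multipliers. This is equivalent to the operator approximation property of the reduced C$^*$-algebra of $G$. When the approximation can be made with a uniform bound on the multiplier norms, $G$ is \emph{weakly amenable} in the sense of \cite{CH89}. Weak amenability implies AP, and AP implies exactness. Neither implication can be reversed, as is shown by $\Z^2 \rtimes \SL_2(\Z)$, see \cite{Haa16,HK94}, and by $\SL_3(\Z)$, see \cite{LdlS11}.

Both weak amenability and exactness ask for the existence of finitely supported functions satisfying explicit inequalities. They are therefore Borel properties of a marked group, and arithmetical properties of a finite presentation. The definition of AP is of a different nature, because a weak$^*$ closure may only be reached after transfinitely many rounds of taking bounded limits. One may ask whether this is really needed: is AP a Borel property, and is there a bound on the number of rounds?

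For separable Banach spaces, the corresponding problem has been solved. The bounded approximation property is Borel by \cite{Gha17}, while Grothendieck's approximation property was recently shown in \cite{Smi25} to be complete coanalytic, using Lipschitz-free spaces. For groups, the problem was to our knowledge open. The example $\SL_3(\Z)$ and the Adian-Rabin theorem show that AP is undecidable, and we are not aware of an earlier example with AP that was shown to need more than two rounds. Other properties of marked groups are known to be coanalytic and not Borel, notably elementary amenability, see \cite{WW17}. The familiar properties of finite presentations tend to be arithmetical. For instance, being torsion free is $\Pi^0_2$-complete by \cite{Lem97}.

In this paper, we determine the complexity of AP. By Theorem \ref{thm.main}, \emph{the groups with AP form a complete coanalytic subset of the space of marked groups, and the set of finite presentations of groups with AP is $\Pi^1_1$-complete.} So AP has no Borel characterization, and even for finitely presented groups it has no arithmetical or hyperarithmetical one. Moreover, \emph{for every countable ordinal $\al$, there is a finitely generated group with AP that needs at least $\al$ rounds.}

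In Section \ref{sec.rank}, we introduce the ordinal rank that counts these rounds. To bound it from below, we look for probability measures that are close to each other in the predual of $M_0A(G)$. This is the strategy by which AP was disproved for $\SL_3$ in \cite{LdlS11}, where such measures form a sequence. Here they have to be indexed by an arbitrary tree, and the group has to retain AP as long as the tree has no infinite branch.

The infinite branching is provided by Section \ref{sec.absorb}. In a semidirect product $\F_3[t]^2 \rtimes \Lambda$, we find explicit probability measures that are almost invariant, in the predual norm, under all of $\F_3[t]^2$ at once. The proof is a quantitative version of the averaging argument of \cite{Oza12}. In Section \ref{sec.filling}, we show how to write given elements of an arbitrary group, up to a finite perturbation, as products of elements of two finite abelian groups, without losing AP. For this, we use random expanders as in \cite{AR94}, together with Dehn fillings of the wreath-like form studied in \cite{CIOS23}. In Section \ref{sec.trees}, we combine both tools and associate to every tree a finitely generated group that has AP if and only if the tree is well-founded.

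In Section \ref{sec.higman}, we prove that every finitely generated, recursively presented group with AP embeds into a finitely presented group with AP. We follow the scheme of \cite{Hig61} and check that every step can be carried out with groups that have AP. The main theorem is deduced in Section \ref{sec.complexity}.

\section{The approximation property and its rank}\label{sec.rank}

All groups in this paper are discrete and countable, unless they are given as a Pontryagin dual. A function $\vphi : G \to \C$ belongs to $M_0A(G)$ if there are bounded maps $\xi,\eta$ from $G$ to a Hilbert space such that
\begin{equation}\label{eq.schur}
\vphi(y^{-1}x) = \langle \xi(x),\eta(y)\rangle \quad\text{for all $x,y \in G$.}
\end{equation}
The norm $\|\vphi\|\cb$ is the minimal value of $\|\xi\|_\infty \|\eta\|_\infty$. We refer to \cite[Chapter 12 and Appendix D]{BO08} for the basic theory. The norm is preserved by $\vphi \mapsto \vphi(\,\cdot^{-1})$, by extension by zero from a subgroup, and by the translations
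\[
\vphi_{g,h}(x) = \vphi(gxh) \; .
\]
It does not increase under composition with a group homomorphism.

For $\mu \in \ell^1(G)$, we write $\langle \vphi,\mu\rangle = \sum_x \vphi(x)\mu(x)$ and $\|\mu\|_Q = \sup \{ |\langle \vphi,\mu\rangle| \mid \|\vphi\|\cb \leq 1\}$. Then $M_0A(G)$ is the dual of the completion $Q(G)$ of $(\ell^1(G),\|\cdot\|_Q)$. This defines the weak$^*$ topology. On bounded sets, it is the topology of pointwise convergence. The norm $\|\cdot\|_Q$ does not increase under pushing forward by a homomorphism. When $G$ is finite, $\|\mu\|_Q$ is the operator norm of $\mu$ in the regular representation. We denote by $\Prob G$ the set of finitely supported probability measures on $G$, and we write convolution as a product.

By \cite[Section 1]{HK94}, AP holds for weakly amenable groups and is stable under subgroups and extensions. In particular, abelian groups and free groups have AP, and so do hyperbolic groups by \cite{Oza08}. If $G$ is the increasing union of subgroups $G_n$ with AP, then $G$ has AP, because the indicator functions of the $G_n$ have norm one and tend to $1$. So AP is stable under direct sums. It is then also stable under free products, because the natural map from a free product to the direct sum has a free kernel.

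\begin{lemma}\label{lem.graph-of-groups}
Let $G$ be the fundamental group of a countable graph of groups whose vertex groups have AP. If there is a homomorphism $f$ from $G$ to a group with AP that is injective on every edge group, then $G$ has AP.
\end{lemma}
\begin{proof}
The group $\Ker f$ acts on the Bass-Serre tree with trivial edge stabilizers. It is thus a free product of a free group and subgroups of conjugates of the vertex groups. So both $\Ker f$ and $f(G)$ have AP.
\end{proof}

\begin{definition}\label{def.rank}
Let $I_0(G)$ be the space of finitely supported functions on $G$. For a countable ordinal $\al \geq 1$, let $I_\al(G)$ be the set of pointwise limits of $\|\cdot\|\cb$-bounded sequences in $\bigcup_{\be < \al} I_\be(G)$. The \emph{rank} $\rk G$ is the smallest $\al$ with $1 \in I_\al(G)$. If there is no such $\al$, we put $\rk G = \infty$. For $\mu \in \ell^1(G)$, we define the seminorm
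\[
\|\mu\|_\al = \sup \bigl\{ |\langle \vphi,\mu\rangle| \bigm| \vphi \in I_\al(G) , \|\vphi\|\cb \leq 1 \bigr\} \; .
\]
\end{definition}

Thus $\rk G \leq 1$ means that $G$ is weakly amenable, while $\Z^2 \rtimes \SL_2(\Z)$ has rank $2$.

\begin{lemma}\label{lem.rank}
Let $G$ be a group, $\mu \in \ell^1(G)$ and $\al$ a countable ordinal.
\begin{enumerate}
\item $G$ has AP if and only if $\rk G \neq \infty$.
\item We have $\|\mu\|_\al \leq \|\mu\|_Q$. For $\nu,\nu' \in \Prob G$, we have $\|\nu\mu\nu'\|_\al \leq \|\mu\|_\al$ and $\|\nu\mu\nu'\|_Q \leq \|\mu\|_Q$.
\item Let $H < G$ be a subgroup. Then $\rk H \leq \rk G$. If $\mu$ is supported on $H$, the value of $\|\mu\|_\al$ is the same in $H$ and in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ The union of all $I_\al(G)$ is a subspace of the weak$^*$ closure of $I_0(G)$. Its unit ball is sequentially weak$^*$ closed, and hence weak$^*$ closed by metrizability. By the Krein-\v{S}mulian theorem, the union equals the weak$^*$ closure of $I_0(G)$.

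2 and 3.\ By induction on $\al$, the spaces $I_\al$ are preserved by translation, by restriction to a subgroup and by extension by zero. All these operations are contractive.
\end{proof}

\section{Probability measures that absorb an abelian normal subgroup}\label{sec.absorb}

Write $A = \F_3[t]^2$. Let $\Lambda$ be the free group on four generators, acting on $A$ through the elementary matrices $e_{12}(1)$, $e_{21}(1)$, $e_{12}(t)$ and $e_{21}(t)$. For the rest of the paper, we fix
\[
B = A \rtimes \Lambda \; .
\]
The group $B$ has AP and a solvable word problem. It is generated by $\Lambda$ and the two standard basis vectors of $A$. This section is devoted to the following result.

\begin{proposition}\label{prop.absorb}
There is a computable sequence of measures $\nu_n \in \Prob B$ with rational values such that
\[
\|\nu_n \delta_a - \nu_n\|_Q \leq \frac{1}{2n} \quad\text{and}\quad \|\delta_a \nu_n - \nu_n\|_Q \leq \frac{1}{2n} \quad\text{for all $a \in A$ and $n \geq 1$.}
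\]
\end{proposition}

We need two lemmas. The first is the usual argument for relative property (T), as in \cite{Bur91,Sha99}. We view every $a \in A$ as a function $\widehat{a}$ on the compact dual group $\Ahat$, and we use the total variation norm for measures.

\begin{lemma}\label{lem.rigid}
There are finite sets $A_0 \subset A$, $\Lambda_0 \subset \Lambda$ and a constant $\kappa$ such that every complex measure $m$ on $\Ahat$ with $m(\{0\}) = 0$ satisfies
\[
\|m\| \leq \kappa \, \max \bigl\{ \|\widehat{a}\, m - m\| \, , \, \|\gamma_* m - m\| \bigm| a \in A_0 , \gamma \in \Lambda_0 \bigr\} \; .
\]
\end{lemma}
\begin{proof}
Suppose not. Taking absolute values and normalizing, we find probability measures $m_n$ on $\Ahat \setminus \{0\}$ that converge weakly to $\delta_0$ and satisfy $\|\gamma_* m_n - m_n\| \to 0$ for all $\gamma \in \Lambda$.

Consider the local field $k = \F_3((t^{-1}))$. Then $\Ahat = k^2/\F_3[t]^2$, on which $\Lambda$ acts by the inverse transposed matrices. The quotient map identifies a neighborhood of $0$ in $k^2$ with a neighborhood of $0$ in $\Ahat$, and each $\gamma \in \Lambda$ acts linearly close enough to $0$. Pushing $m_n$ forward to the projective line over $k$ and taking a limit point, we obtain a probability measure that is invariant under our four elementary matrices.

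The matrix $e_{12}(t)e_{21}(t)$ has trace $t^2+2$. So it has two eigenvalues in $k$ of different absolute value, and the measure is supported on its two eigenlines. The matrices $e_{12}(1)$ and $e_{21}(1)$ have order $3$ and must then fix the support pointwise. This is absurd, since they have no common eigenline.
\end{proof}

When the restriction of $\vphi : B \to \C$ to $A$ is the Fourier transform of a measure $m$ on $\Ahat$, we write $|\vphi|_A = \|m\|$. The next lemma is extracted from \cite{Oza12}.

\begin{lemma}\label{lem.ozawa}
Let $\vphi \in M_0A(B)$ with $\|\vphi\|\cb \leq 1$. Then $\vphi|_A$ is the Fourier transform of a measure. If $h \in B$ and $\psi$ is either $\vphi_{e,h}$ or $\vphi_{h,e}$, then
\[
|\psi - \vphi|_A^2 + \|\psi + \vphi\|\cb^2 \leq 4 \; .
\]
\end{lemma}
\begin{proof}
Take $\xi,\eta$ as in \eqref{eq.schur}, with values in the unit ball. Their scalar products form a positive definite kernel on $B \sqcup B$. Average this kernel over left translation by $A$, using an invariant mean. This does not affect \eqref{eq.schur}. So we may assume that there is a unitary representation $\pi$ of $A$ with $\xi(ax) = \pi(a)\xi(x)$ and $\eta(ax) = \pi(a)\eta(x)$. In particular, $\vphi|_A$ is a coefficient of $\pi$, which proves the first statement.

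By symmetry, it suffices to treat $\psi = \vphi_{e,h}$. For all $z \in B$ and $a \in A$,
\[
\psi(a) - \vphi(a) = \langle \xi(zh) - \xi(z), \eta(za^{-1})\rangle = \langle \pi(zaz^{-1})(\xi(zh) - \xi(z)),\eta(z)\rangle \; .
\]
So $|\psi - \vphi|_A \leq \|\xi(zh)-\xi(z)\|$ for every $z \in B$. We also have $\|\psi + \vphi\|\cb \leq \sup_z \|\xi(zh)+\xi(z)\|$. The parallelogram law gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.absorb}]
Let $\cZ$ be the set of $\vphi \in M_0A(B)$ such that for all $g,h \in B$, the measure with Fourier transform $\vphi_{g,h}|_A$ has no atom at $0$. This is a subspace that is invariant under left and right translation. Take $A_0,\Lambda_0,\kappa$ as in Lemma \ref{lem.rigid}. Fix a finite symmetric set $S \subset B$ containing $\{e\} \cup A_0 \cup \Lambda_0$ and an integer $C \geq 16 \kappa^2 |S|^2$. Define
\[
P : \cZ \to \cZ : P\vphi = |S|^{-2} \sum_{g,h \in S} \vphi_{g,h} \; .
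\]
We claim that
\begin{equation}\label{eq.energy}
|\vphi(e)|^2 \leq C \, \bigl(\|\vphi\|\cb^2 - \|P\vphi\|\cb^2\bigr) \quad\text{for all $\vphi \in \cZ$.}
\end{equation}
We may assume that $\|\vphi\|\cb = 1$, and we write $\|P\vphi\|\cb = 1-\eps$. By the triangle inequality, the sum of any two of the functions $\vphi_{g,h}$ with $g,h \in S$ has norm at least $2 - |S|^2 \eps$. By Lemma \ref{lem.ozawa}, both $|\vphi_{g,h} - \vphi_{g,e}|_A^2$ and $|\vphi_{g,e} - \vphi|_A^2$ are then at most $4|S|^2\eps$. Hence,
\[
|\vphi_{g,h} - \vphi|_A \leq 4 |S| \sqrt{\eps} \quad\text{for all $g,h \in S$.}
\]
We apply this to $(g,h) = (e,a)$ with $a \in A_0$, and to $(g,h) = (\gamma^{-1},\gamma)$ with $\gamma \in \Lambda_0$. Lemma \ref{lem.rigid} gives $|\vphi(e)| \leq |\vphi|_A \leq 4\kappa|S|\sqrt{\eps}$. Since $\eps \leq 1-(1-\eps)^2$, the claim follows.

Let $\sigma$ be the uniform measure on $S$, so that $(P^j\vphi)(e) = \langle \vphi,\sigma^{2j}\rangle$. Summing \eqref{eq.energy} over the functions $P^j \vphi$, we get $\sum_{j \geq 0} |\langle \vphi,\sigma^{2j}\rangle|^2 \leq C \|\vphi\|\cb^2$. Define
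\[
\nu_n = \frac{1}{16Cn^2} \sum_{j=0}^{16Cn^2-1} \sigma^{2j} \; .
\]
By the Cauchy-Schwarz inequality, $|\langle \vphi,\nu_n\rangle| \leq \|\vphi\|\cb/(4n)$ for all $\vphi \in \cZ$.

Finally, let $\vphi \in M_0A(B)$ be arbitrary and let $a \in A$. Because $A$ is normal, the restriction to $A$ of any translate of $\vphi_{e,a} - \vphi$ is the Fourier transform of a measure of the form $\widehat{b}\,m - m$ with $b \in A$. So $\vphi_{e,a} - \vphi \in \cZ$, and similarly $\vphi_{a,e} - \vphi \in \cZ$. Both have norm at most $2\|\vphi\|\cb$. Pairing them with $\nu_n$ gives the two inequalities.
\end{proof}

\section{Dehn fillings of a free product of two finite abelian groups}\label{sec.filling}

Let $V = \F_3^m$, with basis $e_1,\ldots,e_m$, and let $V'$ be a copy of $V$ through the map $x \mapsto x'$. Put $W = V * V'$ and let $f : W \to V$ be the homomorphism with $f(x) = f(x') = x$. Then $\Ker f$ is freely generated by the elements $x (x')^{-1}$, $x \in V \setminus \{0\}$. We write
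\[
w_i = e_i (e'_i)^{-1} \quad\text{and}\quad E = \langle w_1,\ldots,w_m\rangle \; .
\]
We call a finite index normal subgroup $N \lhd E$ \emph{deep} if it contains no nontrivial element of length at most $6$ in the free generators $w_i$.

The following proposition is closely related to the Cohen-Lyndon property of \cite{CL63} and to its use in \cite{CIOS23}. We give a direct proof, because we need a depth that does not depend on $m$.

\begin{proposition}\label{prop.filling}
Let $N \lhd E$ be deep and let $R$ be its normal closure in $W$. Let $N_1 \subset N$ be any normal subgroup of $E$. Denote by $M$ the normal closure in $W$ of $N_1$ and the commutators
\begin{equation}\label{eq.commutators}
[x,gyg^{-1}] \quad\text{with $x,y \in N$ and $g \in W \setminus RE$.}
\end{equation}
\begin{enumerate}
\item The group $W/R$ is hyperbolic and $R \cap E = N$.
\item We have $M \subset R \subset \Ker f$ and $M \cap E = N_1$. The group $R/M$ is a direct sum of copies of $N/N_1$.
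\item If $E/N_1$ has AP, then $W/M$ has AP.
\end{enumerate}
\end{proposition}
\begin{proof}
1.\ Let $Y$ be the Bass-Serre tree of $W$, with edge set $W$ and vertex set $W/V \sqcup W/V'$. The group $\Ker f$ acts freely on $Y$. The quotient graph has two vertices, joined by edges indexed by $V$. The group $E$ is the fundamental group of the subgraph given by $D = \{0,e_1,\ldots,e_m\}$. Let $Y_E \subset Y$ be the component of the preimage of this subgraph that contains the edge $e$. For every coset $gE$, attach to $Y$ a cone over $gY_E$. We obtain a simply connected triangle complex $Z$ with a cocompact action of $W$. The stabilizers of edges and triangles are trivial, and the vertex stabilizers are the conjugates of $V$, $V'$ and $E$.

The link in $Z$ of a vertex of $Y$ is the bipartite incidence graph between the points of $V$ and the translates of $D$. A sum of two elements of $D$ determines these elements up to order, so two distinct translates of $D$ share at most one point. This link therefore has girth at least $6$. A reduced closed path of length $2l$ in the bipartite graph $N \backslash Y_E$ gives a nontrivial element of $N$ of length at most $2l$. So $N \backslash Y_E$ has girth at least $8$.

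Give every triangle the metric of the hyperbolic triangle with angle $\pi/4$ at the cone point and angle $\pi/3$ at the other two vertices. In the complex of groups associated with the action of $W$ on $Z$, replace the vertex group $E$ by $E/N$. The new complex of groups has fundamental group $W/R$. The links in its local developments are the graphs of the previous paragraph, and these have no cycles of length less than $2\pi$. A complex of groups of nonpositive curvature is developable by \cite[Theorem III.$\mathcal{C}$.4.17]{BH99}. So $R \cap E = N$.

Put $X = R \backslash Z$. Since $R \subset \Ker f$ acts freely on $Y$, the complex $X$ is obtained from the graph $R \backslash Y$, whose fundamental group is $R$, by attaching one cone for each coset $gRE$. The base of this cone is a copy of $N \backslash Y_E$, with fundamental group $gNg^{-1}$. So $X$ is simply connected and satisfies the link condition. It is thus a CAT$(-1)$ space, see \cite[Chapter II.5]{BH99}. The action of $W/R$ on $X$ is proper and cocompact, so that $W/R$ is hyperbolic.

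2.\ Let $R_0$ be the subgroup generated by all $gNg^{-1}$ with $g \notin RE$. It is normal in $RE$. Let $v \in X$ be the cone point of the trivial coset. By van Kampen's theorem, $\pi_1(X \setminus \{v\}) = R/R_0$. Moving along the geodesics that start at $v$, we can deform $X \setminus \{v\}$ onto a small sphere around $v$. So the map from the base of the cone to $X \setminus \{v\}$ is a homotopy equivalence. This means that $N \to R/R_0$ is an isomorphism. Let $\rho : R \to N$ be the corresponding retraction.

Choose a set $U$ of representatives for $W/RE$, with $e \in U$. For $g \in U$, define
\[
\rho_g : R \to N/N_1 : \rho_g(r) = \rho(g^{-1}rg) N_1 \; .
\]
Then $\rho_g$ is trivial on $hNh^{-1}$ unless $h \in gRE$. Since these subgroups generate $R$, the maps $\rho_g$ combine to a homomorphism
\[
\overline{\rho} : R \to \bigoplus_{g \in U} N/N_1 \; .
\]
The subgroup $\Ker \rho_e = R_0N_1$ is normalized by $RE$. So $\Ker \overline{\rho}$ is the intersection of all $W$-conjugates of $R_0 N_1$ and is normal in $W$. It contains $N_1$ and the commutators \eqref{eq.commutators}. Hence, $M \subset \Ker\overline{\rho}$.

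Modulo $M$, the subgroups $R_0$ and $N$ commute. Since $RE = R_0E$, the image of $hNh^{-1}$ in $R/M$ only depends on the coset $hRE$. So $R/M$ is generated by the images of $gNg^{-1}$, $g \in U$, and these are mutually commuting quotients of $N/N_1$. We get a surjection $\bigoplus_{g \in U} N/N_1 \to R/M$ whose composition with $\overline{\rho}$ is the identity. It is therefore an isomorphism. It also follows that $M \cap E = M \cap N = N_1$.

3.\ By 1 and 2, both $W/R$ and $R/M$ have AP.
\end{proof}

We will obtain deep subgroups from the following variant of the theorem of \cite{AR94}.

\begin{lemma}\label{lem.expander}
Given integers $r,n \geq 1$, one can compute an integer $d \geq 1$, a finite group $K$ and elements $k_{ij} \in K$, for $1 \leq i \leq r$ and $1 \leq j \leq d$, with the following properties.
\begin{enumerate}
\item No nontrivial reduced word of length at most $6$ in the $k_{ij}$ equals $e$.
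\item With $u$ the uniform measure on $K$, we have $\bigl\| d^{-1} \sum_{j=1}^d \delta_{k_{ij}} - u\bigr\|_Q < 1/n$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions are decidable, so we only have to prove existence. Let $p$ be a large prime, $K = \SL_2(\F_p)$ and $d = \lceil (\log p)^2\rceil$. Choose the $k_{ij}$ independently and uniformly.

Since $\SL_2(\Z)$ contains a free group of rank $6$, a nontrivial word of length at most $6$ defines, for large $p$, a proper subvariety of bounded degree of the irreducible variety $\SL_2^6$. By \cite[Lemma 1]{LW54}, the word takes the value $e$ with probability $O(1/p)$. So 1 fails with probability $O(d^6/p)$.

In the regular representation, the matrices $\delta_{k_{ij}} - u$ are independent, have mean zero and have norm at most one. By the matrix Bernstein inequality \cite[Theorem 1.6]{Tro12}, the average of $d$ such matrices has norm at least $1/n$ with probability at most $2|K|\exp(-3d/(8n^2))$. So the probability that 1 or 2 fails tends to zero as $p \to \infty$.
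\end{proof}

\section{Groups associated with trees}\label{sec.trees}

By a \emph{tree}, we mean a nonempty set $T \subset \N^{<\N}$ that is closed under initial segments. For $s \in T$, we put $\hgt(s) = \infty$ if $s$ lies on an infinite branch of $T$. For the other $s \in T$, we define recursively $\hgt(s) = \sup \{\hgt(sk)+1 \mid k \in \N , sk \in T\}$. We write $\hgt T$ for the height of the empty sequence, and we regard $\infty$ as larger than all ordinals. So $T$ is well-founded if and only if $\hgt T \neq \infty$.

Let $B'$ be a copy of $B$ and put $\Gamma = B * B'$. We use primes for the copies in $B'$ of elements, subgroups and measures.

\begin{theorem}\label{thm.trees}
One can associate to every tree $T$ a quotient $G_T = \Gamma/P_T$ such that the following holds.
\begin{enumerate}
\item There is an algorithm that enumerates $P_T$, using $T$ as an oracle.
\item If $T$ is well-founded, then $G_T$ has AP.
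\item We have $\rk G_T \geq \hgt T$. In particular, if $T$ is ill-founded, then $G_T$ does not have AP.
\end{enumerate}
\end{theorem}

We first fix data that do not depend on $T$. With $\nu_n$ as in Proposition \ref{prop.absorb}, put $\mu_n = \nu_n \nu'_n \in \Prob \Gamma$. Absorbing an element of $A$ into $\nu_n$ and an element of $A'$ into $\nu'_n$, we get that
\begin{equation}\label{eq.jump}
\|\nu_n \theta \nu'_n - \mu_n\|_Q \leq 1/n \quad\text{for every $\theta \in \Prob \Gamma$ that is supported on $AA'$.}
\end{equation}
We keep the same notation for the images of these measures in a quotient of $\Gamma$, where \eqref{eq.jump} remains valid.

For every $n \geq 1$, write $\mu_n = r^{-1}\sum_{i=1}^r \delta_{\gamma_i}$, allowing repetitions. Apply Lemma \ref{lem.expander} to $r$ and $n$, which gives $d$, a finite group $K_n$ and elements $k_{ij}$. Take $V_n$, $W_n = V_n * V'_n$ and $E_n$ as in Section \ref{sec.filling}, with $m = rd$, and label the free generators of $E_n$ as $w_{ij}$. Define the homomorphisms
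\[
p_n : E_n \to \Gamma : p_n(w_{ij}) = \gamma_i \quad\text{and}\quad q_n : E_n \to K_n : q_n(w_{ij}) = k_{ij} \; .
\]
Then $N_n = \Ker q_n$ is deep. Cutting the monomial basis of $A$ into consecutive finite blocks, we identify $A = \bigoplus_n V_n$. In this way, all $W_n$ become subgroups of $\Gamma$.

Let $\cR \subset \Gamma$ consist of the commutators \eqref{eq.commutators} for each of the triples $N_n \lhd E_n < W_n$, and of all commutators between $W_n$ and $W_l$ for $n \neq l$. All data above are computable. The word problem is uniformly solvable for finite presentations of hyperbolic groups, see \cite{Pap96}. So by point 1 of Proposition \ref{prop.filling}, the condition $g \notin RE$ in \eqref{eq.commutators} is decidable. It follows that $\cR$ is recursively enumerable.

Given normal subgroups $P_n \lhd \Gamma$, $n \geq 1$, we define $\Psi((P_n)_n)$ as the normal closure in $\Gamma$ of
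\begin{equation}\label{eq.Psi}
\cR \cup \bigcup_{n \geq 1} \bigl(N_n \cap p_n^{-1}(P_n)\bigr) \; .
\end{equation}

\begin{lemma}\label{lem.step}
Write $G_n = \Gamma/P_n$ and $G = \Gamma/\Psi((P_n)_n)$.
\begin{enumerate}
\item If all $G_n$ have AP, then $G$ has AP.
\item Let $\al$ be a countable ordinal. Assume that there are infinitely many $l$ with the property that $\|\mu_l\|_\be \leq 1/l$ in $G_l$ for all $\be < \al$. Then $\|\mu_n\|_\al \leq 1/n$ in $G$ for all $n \geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_n = W_n/M_n$ be the quotient given by Proposition \ref{prop.filling} for the normal subgroup $N_n \cap p_n^{-1}(P_n)$ of $E_n$. By point 2 of that proposition, $(p_n,q_n)$ induces an embedding
\begin{equation}\label{eq.embedding}
E_n/(E_n \cap M_n) \hookrightarrow G_n \times K_n \; ,
\end{equation}
and the map $f : W_n \to V_n$ factors through $L_n$. Put $L = \bigoplus_n L_n$. We get a homomorphism $f : L \to A$ that is the natural identification on both $A$ and $A'$. In particular, $A$ and $A'$ embed into $L$. Comparing presentations, we see that
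\[
G = B *_A L *_{A'} B' \; .
\]
So all $L_n$ embed into $G$.

1.\ By \eqref{eq.embedding} and point 3 of Proposition \ref{prop.filling}, every $L_n$ has AP. So $L$ has AP. The map $f$, the identity of $B$ and the identification $B' \to B$ define a homomorphism $G \to B$ that is injective on $A$ and on $A'$. By Lemma \ref{lem.graph-of-groups}, $G$ has AP.

2.\ Fix $n$ and take $\vphi \in I_\al(G)$ with $\|\vphi\|\cb \leq 1$. If $\al = 0$, then $\vphi$ has finite support. Since $A$ is infinite, there is an $a \in A$ with $\langle \vphi,\nu_n\delta_a\nu'_n\rangle = 0$. By \eqref{eq.jump}, we get that $|\langle\vphi,\mu_n\rangle| \leq 1/n$.

Now let $\al \geq 1$ and take $l$ as in the assumption. Let $\theta_l$ be the uniform measure on the free generators $w_{ij}$ of $E_l$. It is supported on $AA'$. By Lemma \ref{lem.expander}, its image in $G_l \times K_l$ lies at $\|\cdot\|_Q$-distance at most $1/l$ from the convolution of $\mu_l \in \Prob G_l$ and the uniform measure on $K_l$. By Lemma \ref{lem.rank}, we find that $\|\theta_l\|_\be \leq 2/l$ in $G_l \times K_l$ for all $\be < \al$. By \eqref{eq.embedding}, the images of $E_l$ in $G_l \times K_l$ and in $G$ are the same quotient of $E_l$. So by point 3 of Lemma \ref{lem.rank},
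\begin{equation}\label{eq.theta}
\|\theta_l\|_\be \leq 2/l \quad\text{in $G$, for all $\be < \al$.}
\end{equation}
Write $\vphi$ as the pointwise limit of a sequence $\vphi_k \in \bigcup_{\be < \al} I_\be(G)$ with $c = \sup_k \|\vphi_k\|\cb < \infty$. By \eqref{eq.theta}, we have $|\langle \vphi_k,\nu_n\theta_l\nu'_n\rangle| \leq 2c/l$ for all $k$. The same bound then holds for $\vphi$. Using \eqref{eq.jump}, we conclude that
\[
|\langle \vphi,\mu_n\rangle| \leq 1/n + 2c/l \; .
\]
Since $c$ does not depend on $l$ and since $l$ can be taken arbitrarily large, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.trees}]
Fix a computable sequence $(k_n)_{n \geq 1}$ in which every natural number occurs infinitely often. We construct normal subgroups $P(s) \lhd \Gamma$, for $s \in \N^{<\N}$, such that
\begin{equation}\label{eq.fixed}
P(s) = \Gamma \;\;\text{if $s \notin T$,} \qquad P(s) = \Psi\bigl((P(sk_n))_n\bigr) \;\;\text{if $s \in T$.}
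\end{equation}
For $s \notin T$, put $P^j(s) = \Gamma$ for all $j \geq 0$. For $s \in T$, put $P^0(s) = \{e\}$ and $P^{j+1}(s) = \Psi((P^j(sk_n))_n)$. By \eqref{eq.Psi}, the operation $\Psi$ is monotone and commutes with increasing unions. So the subgroups $P^j(s)$ increase with $j$, and their unions $P(s)$ satisfy \eqref{eq.fixed}. This does not require $T$ to be well-founded. We write $G(s) = \Gamma/P(s)$, and we let $P_T$ be the subgroup attached to the empty sequence.

1.\ The set $\cR$ is recursively enumerable and the maps $p_n,q_n$ are computable. So the subgroups $P^j(s)$ can be enumerated from $T$, uniformly in $j$ and $s$.

2.\ The group $G(s)$ is trivial if $s \notin T$. By point 1 of Lemma \ref{lem.step} and induction on $\hgt(s)$, all $G(s)$ have AP.

3.\ We prove the following by induction on the countable ordinal $\al$: if $s \in T$ and $\al < \hgt(s)$, then $\|\mu_n\|_\al \leq 1/n$ in $G(s)$ for all $n$. Choose $k$ such that $sk \in T$ and $\hgt(sk) \geq \al$. By the induction hypothesis, $\|\mu_l\|_\be \leq 1/l$ in $G(sk)$ for all $l$ and all $\be < \al$. Since $k_l = k$ for infinitely many $l$, point 2 of Lemma \ref{lem.step} completes the induction.

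In particular, $\|\mu_2\|_\al \leq 1/2$ in $G_T$ whenever $\al < \hgt T$. Since $\langle 1,\mu_2\rangle = 1$, we get that $1 \notin I_\al(G_T)$.
\end{proof}

\section{A Higman embedding that preserves the approximation property}\label{sec.higman}

\begin{theorem}\label{thm.higman}
Let $F$ be a finitely generated free group and $N \lhd F$ a recursively enumerable normal subgroup. Then $G = F/N$ embeds into a finitely presented group $\widetilde{G}$ that has AP if and only if $G$ has AP. A finite presentation of $\widetilde{G}$ can be computed from an algorithm that enumerates $N$.
\end{theorem}

We use the benign subgroups of \cite{Hig61}. As in Valiev's proof, which is presented in \cite[Section IV.7]{LS77}, the recursion theory enters through Matiyasevich's theorem.

\begin{definition}
We call a group \emph{admissible} if it is finitely presented and has AP. A subgroup $H$ of an admissible group $G$ is \emph{AP-benign} if $G$ embeds into an admissible group $K$ with a finitely generated subgroup $L < K$ such that $G \cap L = H$.
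\end{definition}

\begin{lemma}\label{lem.benign}
Let $G$ and $G'$ be admissible groups.
\begin{enumerate}
\item Finitely generated subgroups of $G$ are AP-benign. So is the subgroup generated by the orbit of an element $x \in G$ under a finitely generated group of automorphisms.
\item If $H_1,H_2 < G$ are AP-benign, then $H_1 \cap H_2$ and $\langle H_1,H_2\rangle$ are AP-benign.
\item Preimages and images of AP-benign subgroups under a homomorphism $\pi : G \to G'$ are AP-benign.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ The first statement is trivial. For the second, let a finitely generated free group $F$ act on $G$ through the given group of automorphisms. Take $K = G \rtimes F$ and $L = \langle x,F\rangle$.

2.\ Let $(K_i,L_i)$ be a witness for $H_i$. Embed $G$ diagonally into $K = K_1 \times K_2$ and replace $L_1,L_2$ by $L_1 \times K_2$ and $K_1 \times L_2$. Then $L_1$, $L_2$ and $L_1 \cap L_2$ are finitely generated. The last one is a witness for $H_1 \cap H_2$.

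Let $K'$ be the HNN extension of $K$ with two stable letters $s_1,s_2$, where $s_i$ centralizes $L_i$. It retracts onto $K$, so it is admissible by Lemma \ref{lem.graph-of-groups}. Write $G_i = s_i G s_i^{-1}$ and $H = \langle H_1,H_2\rangle$. By Britton's lemma, $\langle G_1,G,G_2\rangle = G_1 *_{H_1} G *_{H_2} G_2$. In this amalgam, the finitely generated subgroup $\langle G_1,G_2\rangle$ equals $G_1 *_{H_1} H *_{H_2} G_2$, and its intersection with $G$ is $H$.

3.\ If $(K,L)$ is a witness for $H' < G'$, we embed $G$ into $G \times K$ by $g \mapsto (g,\pi(g))$. Then $G \times L$ is a witness for $\pi^{-1}(H')$. Next, let $H < G$ be AP-benign. Then $H \times G'$ and the graph of $\pi$ are AP-benign in $G \times G'$. Their intersection generates, together with $G \times \{e\}$, the subgroup $G \times \pi(H)$, which is thus AP-benign. Its preimage in $G'$ is $\pi(H)$.
\end{proof}

Consider the admissible group $C_k = \Z^k * \langle b \rangle$, where $b$ has infinite order. The elements $b_z = zbz^{-1}$, $z \in \Z^k$, freely generate a free subgroup. For $S \subset \Z^k$, we write $b_S = \langle b_z \mid z \in S\rangle$.

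\begin{lemma}\label{lem.re}
If $S \subset \Z^k$ is recursively enumerable, then $b_S < C_k$ is AP-benign.
\end{lemma}
\begin{proof}
An affine automorphism $z \mapsto Uz+v$ of $\Z^k$ gives rise to the automorphism of $C_k$ that equals $U$ on $\Z^k$ and sends $b$ to $b_v$. It maps $b_z$ to $b_{Uz+v}$. So by point 1 of Lemma \ref{lem.benign}, the conclusion holds when $S$ is an orbit of a finitely generated group of affine automorphisms. This covers the solution set of any linear equation. For distinct indices $i,j,l$, it also covers the set $\{z \mid z_l = z_iz_j\}$. Indeed, this set is the orbit of $0$ under the group generated by the translations in the other coordinates and the two maps
\[
(z_i,z_j,z_l) \mapsto (z_i+1,z_j,z_l+z_j) \quad\text{and}\quad (z_i,z_j,z_l) \mapsto (z_i,z_j+1,z_l+z_i) \; .
\]
By points 2 and 3 of Lemma \ref{lem.benign}, the class of sets for which the conclusion holds is stable under finite intersections and coordinate projections. Introducing auxiliary variables, we see that it contains every projection of the integer zero set of an integer polynomial. By Matiyasevich's theorem \cite{Mat93}, every recursively enumerable set is of this form.
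\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.higman}]
We first show that $N < F$ is AP-benign. Realize $F$ as a subgroup of $\SL_2(\Z) \subset M_2(\Z) = \Z^4$. Every $x \in F$ acts on $\Z^4$ by left multiplication, and hence on $C_4$. It also acts on $F * \langle h \rangle$, with $h$ of infinite order, by fixing $F$ pointwise and sending $h$ to $hx$. The orbit of $(b_e,h)$, with $e \in F$ the identity matrix, generates the AP-benign subgroup
\[
J = \langle (b_x,hx) \mid x \in F\rangle < C_4 \times (F * \langle h\rangle) \; .
\]
Since the $b_x$ are free generators, the intersection of $J$ with $b_N \times (F * \langle h \rangle)$ is $\langle (b_x,hx) \mid x \in N\rangle$. By Lemmas \ref{lem.benign} and \ref{lem.re}, this subgroup is AP-benign. Projecting onto the second factor and sending $h$ to $e$, we find that $N < F$ is AP-benign.

Let $(K,L)$ be a witness and let $K_1$ be the HNN extension of $K$ with a stable letter $s$ that centralizes $L$. As above, $K_1$ is admissible. By Britton's lemma, $H = \langle F,sFs^{-1}\rangle$ equals $F *_N sFs^{-1}$. So there is a homomorphism $\pi : H \to G$ that is the quotient map on $F$ and that is trivial on $sFs^{-1}$. Following \cite{Hig61}, define the HNN extension
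\[
\widetilde{G} = \bigl\langle K_1 \times G , u \bigm| u(y,e)u^{-1} = (y,\pi(y)) \;\text{for all $y \in H$} \bigr\rangle \; .
\]
It contains $G$. The homomorphism $\widetilde{G} \to K_1$ that kills $G$ and $u$ is injective on the edge group $H \times \{e\}$. By Lemma \ref{lem.graph-of-groups}, $\widetilde{G}$ has AP if and only if $G$ has AP.

To present $\widetilde{G}$, take a finite presentation of $K_1 \times F$, where the second factor stands for the generators of $G$. Add $u$ and the HNN relations for the free generators of $F < H$ and of $sFs^{-1} < H$. For $x \in N$, we have $x = sxs^{-1}$ in $K_1$. Conjugating both sides by $u$ gives $(x,x) = (x,e)$. So the relations of $G$ follow from these finitely many relations.

Matiyasevich's theorem is effective, and all witnesses in Lemma \ref{lem.benign} are given by explicit presentations and generating sets. So the presentation of $\widetilde{G}$ can be computed.
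\end{proof}

\section{The complexity of the approximation property}\label{sec.complexity}

Let $F_k$ be the free group of rank $k$. The space $\cG_k$ of marked groups is the compact space of normal subgroups $N \lhd F_k$, viewed as a subset of $2^{F_k}$. We use two classical facts. The well-founded trees form a complete coanalytic set, see \cite[Section 27.A]{Kec95}. There is a uniformly computable sequence of trees $T_n$ such that $\{n \mid T_n \;\text{is well-founded}\}$ is $\Pi^1_1$-complete under many-one reductions, see \cite[Chapter 16]{Rog67}.

\begin{theorem}\label{thm.main}
The following statements hold.
\begin{enumerate}
\item For every $k \geq 2$, the set $\{N \in \cG_k \mid F_k/N \;\text{has AP}\}$ is complete coanalytic. In particular, it is not Borel.
\item The set of finite presentations of groups with AP is $\Pi^1_1$-complete.
\item For every countable ordinal $\al$, there is a finitely generated group $G$ with AP and $\rk G \geq \al$. If $\al$ is a computable ordinal, $G$ can be chosen finitely presented.
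\end{enumerate}
\end{theorem}
\begin{proof}
We start with the upper bounds in 1 and 2. Let $G = F_k/N$ and let $\mu : F_k \to \Q + i\Q$ be finitely supported. Denote by $S_n \subset G$ the ball of radius $n$. For large $n$, let $c_n(N,\mu)$ be the maximum of $|\langle \vphi,\mu\rangle|$ over all $\vphi : S_{2n} \to \C$ that satisfy \eqref{eq.schur} for $x,y \in S_n$, with vectors of norm at most one. This is a finite dimensional semialgebraic problem, so $c_n(N,\mu)$ can be computed from a finite part of $N$. By compactness, the norm of $\mu$ in $Q(G)$ equals $\inf_n c_n(N,\mu)$.

By the Hahn-Banach theorem, $G$ fails AP if and only if an element of $Q(G)$ annihilates $I_0(G)$ and takes the value $1$ on the constant function $1$. Equivalently, there is a sequence of finitely supported functions $\omega_j : F_k \to \Q + i\Q$ such that
\[
\inf_n c_n(N,\omega_{j+1}-\omega_j) < 2^{-j} \;\;\text{for all $j$,} \qquad \sum_{x \in F_k} \omega_j(x) \to 1 \; , \qquad \sum_{x \in gN} \omega_j(x) \to 0 \;\;\text{for all $g \in F_k$.}
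\]
These conditions are arithmetical in $N$ and $(\omega_j)_j$. So the set in 1 is coanalytic. For a finite presentation, $N$ is recursively enumerable, uniformly in the presentation. So the set in 2 is $\Pi^1_1$.

1.\ Let $g_1,\ldots,g_r$ generate $\Gamma$. By Theorem \ref{thm.trees}, the map $T \mapsto G_T$ is a Borel reduction of the well-founded trees to the groups with AP in $\cG_r$. To pass to two generators, we use the method of \cite{NN59}. Put $n = 2^{r+2}$ and define $y \in G_T^{\Z/n\Z}$ by $y(2^i) = g_i$ for $1 \leq i \leq r$, and $y(j) = e$ elsewhere. Let $H_T$ be the subgroup of the wreath product $G_T \wr \Z/n\Z$ generated by $y$ and the shift.

The translates $y_i = y(\,\cdot + 2^i)$ satisfy $y_i(0) = g_i$, and for $i \neq j$, the supports of $y_i$ and $y_j$ can only meet in $0$. Taking commutators and conjugates, we see that $H_T$ contains a copy of $[G_T,G_T]$. So $H_T$ has AP if and only if $G_T$ has AP. The map $T \mapsto H_T$ is Borel. Adding trivial generators, we get the required reduction to $\cG_k$ for all $k \geq 2$.

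2.\ By Theorems \ref{thm.trees} and \ref{thm.higman}, we can compute from $n$ a finite presentation of a group that has AP if and only if $T_n$ is well-founded.

3.\ Take a well-founded tree $T$ with $\hgt T \geq \al$. By Theorem \ref{thm.trees}, the group $G_T$ has AP and $\rk G_T \geq \al$. If $\al$ is computable, we can take $T$ computable. Then Theorem \ref{thm.higman} embeds $G_T$ into a finitely presented group with AP. By Lemma \ref{lem.rank}, its rank is at least $\al$.
\end{proof}

\begin{remark}
The groups $G_T$ form a Borel field of discrete groups over the space of trees. By \cite[Section 11]{VW24}, their reduced C$^*$-algebras form a Borel field of separable C$^*$-algebras. By \cite[Theorem 2.1]{HK94}, the fibers with the operator approximation property are exactly those over the well-founded trees. So this property is not Borel, already among the reduced C$^*$-algebras of the quotients of the fixed group $\Gamma$.
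\end{remark}

\end{document}
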